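\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{stmaryrd}

\DeclareMathOperator{\alg}{Alg}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\app}{app}
\def\ii{\mathrm{i}}
\def\bb{\mathrm{b}}
\def\cc{\mathrm{c}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\code}[1]{\ulcorner #1 \urcorner}
\newcommand{\val}[1]{\lvert #1 \rvert}

\title{Why Do the Models of the Linear Lambda Calculus Agree?}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\nolinenumbers

\begin{document}

\maketitle

\begin{abstract}
De Faveri has shown that three notions of model of the linear $\lambda$-calculus form equivalent categories: algebras for the operad of linear $\lambda$-terms, linear $\lambda$-algebras, and semiclosed operads.
We give a short proof of this theorem, with the same functors.
We observe that the operad attached to an algebra is a homomorphic image of the operad of linear $\lambda$-terms with constants, so that none of its axioms has to be checked.
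A semiclosed operad and the operad attached to its nullary part are then two images of one term operad, with the same kernel.
The proof does not use the finite axiomatisation of linear $\lambda$-algebras.
\end{abstract}

\section{Introduction}
A model of the $\lambda$-calculus may be organised around closed terms or around open ones.
The first choice leads to Curry's $\lambda$-algebras \cite{B84}, and the second to Hyland's semiclosed algebraic theories.
Hyland's Fundamental Theorem \cite{H17} says that the choice makes no difference.
De Faveri \cite{DF} recently proved the corresponding result for the \emph{linear} $\lambda$-calculus, in which variables can be neither copied nor erased.
Writing $L$ for the operad of linear $\lambda$-terms modulo $\beta$, it states that the categories of $L$-algebras, of linear $\lambda$-algebras and of semiclosed operads are equivalent.

The proof in \cite{DF} rests on three computations.
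To show that $L$-algebras are linear $\lambda$-algebras, it first axiomatises the latter by fourteen equations.
It then builds an operad $O_A$ inside an algebra $A$ and verifies the axioms of a semiclosed operad directly.
Finally, it shows that the comparison map $C \to O_{C(0)}$ preserves composition, by an induction on the arity in which inputs are moved by transpositions.

We show that all three computations can be avoided.
Let $L_A$ be the operad of linear $\lambda$-terms with constants in an $L$-algebra $A$.
A closed term $M$ has a value $\val{M} \in A$, and so an open term has a \emph{code} $\code{M} := \val{\lambda \vec{x}.M}$.
Because $M =_\beta (\lambda \vec{x}.M)\vec{x}$, an open subterm influences a value only through its code.
It follows that coding is a surjective homomorphism $L_A \to O_A$, and $O_A$ inherits every axiom from the syntax.
When $A = C(0)$, the operad $C$ is an image of $L_A$ too, with the same kernel, and therefore $C \simeq O_A$.
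The same $\beta$-equality shows in one line that $L$-algebras are linear $\lambda$-algebras.

\subparagraph*{Content of the paper}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:terms} defines the value of a closed term with constants.
Section~\ref{sec:linalg} identifies $L$-algebras with linear $\lambda$-algebras (Proposition~\ref{prop:linalg}).
Section~\ref{sec:semi} interprets terms in a semiclosed operad.
The main argument is in Section~\ref{sec:triple} and ends with the equivalence (Theorem~\ref{thm:final}).
Apart from elementary facts about operads and substitution, we rely only on the Church--Rosser theorem.
No result of \cite{DF} is assumed.
The finite axiomatisation and the representation theorem of \cite{DF} are separate results, which we do not reprove.

\subparagraph*{Related work}
The theorem, the functors and the formulas defining $O_A$ are De Faveri's, and \cite{DF} contains the only earlier proof of the linear statement that we know of.
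Several of our ingredients are familiar from the Cartesian case.
Hyland adjoins the elements of an algebra as constants \cite[Section 2.2]{H17}, recovers an operation from its iterated abstraction \cite[Proposition 3.3]{H17}, and proves that terms form the initial semiclosed theory \cite[Theorem 3.8]{H17}.
Our Proposition~\ref{prop:free} is the linear form of that last argument, found in \cite[Section 5]{DF}, with constants added.
Van der Leer \cite{vdL} expands Hyland's account and gives a further proof of the Fundamental Theorem.
Selinger \cite{S02} proves that $\lambda$-algebras are equivalent to $\lambda$-theories with constants, and represents polynomials by elements of the algebra.
The device of closing an open equation by abstraction, which we use in Proposition~\ref{prop:linalg}, appears in the proof of \cite[Theorem 5.14]{S13}.
Linear bracket abstraction is classical \cite[Section 9F]{Hindley}.
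In the substructural setting, Hasegawa \cite{H23} builds an operad from the elements of an \emph{extensional} combinatory algebra, and Nester \cite{N26} relates planar $\lambda$-models to semiclosed operads by an adjunction.
Our contribution is to obtain both the axioms of $O_A$ and the isomorphism $C \simeq O_{C(0)}$ from the single surjection of Lemma~\ref{lem:code}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Operads}
Our operads are symmetric operads in sets, with nullary operations allowed \cite{MSS}.
An operad $C$ thus has sets $C(n)$ for $n \ge 0$, an identity $1 \in C(1)$, compositions $f \circ (g_1, \ldots, g_n)$ and right actions $f\sigma$ of the symmetric groups $S_n$, subject to the unit, associativity and equivariance equations.
A \emph{$C$-algebra} is a set $A$ with maps $\cdot : C(n) \times A^n \to A$ such that\footnote{Our convention for permutations is that of the operad axioms and of the operad $L$ in \cite{DF}. The algebra law and the action on $O_A$ are displayed there with $\sigma$ and $\sigma^{-1}$ interchanged; we keep to one convention throughout.}
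\begin{gather*}
  1 \cdot a = a, \qquad
  (f\sigma) \cdot (a_1, \ldots, a_n) = f \cdot (a_{\sigma^{-1}1}, \ldots, a_{\sigma^{-1}n}), \\
  (f \circ (g_1, \ldots, g_n)) \cdot (\vec{a}_1, \ldots, \vec{a}_n) = f \cdot (g_1 \cdot \vec{a}_1, \ldots, g_n \cdot \vec{a}_n).
\end{gather*}
The $C$-algebras and the maps preserving the action form the category $\alg(C)$.

In Section~\ref{sec:semi} we use the standard presentation of an operad by named inputs \cite[Chapter II.1]{MSS}.
For $f \in C(n)$ and distinct variables $\vec{x} = x_1, \ldots, x_n$, we write $f\langle \vec{x} \rangle$ for $f$ with its inputs so named, and we identify $(f\sigma)\langle \vec{x} \rangle$ with $f\langle x_{\sigma^{-1}1}, \ldots, x_{\sigma^{-1}n} \rangle$.
We write $x$ for $1\langle x \rangle$.
Composition at the input $x$ of $u$ is written $u[w/x]$, where $w$ shares no name with the other inputs of $u$.
In this notation the operad equations are the usual laws of substitution, and morphisms are the maps that preserve variables, renaming and substitution.

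\subsection{The lambda calculus}
The $\lambda$-terms with constants in a set $S$ are given by $M, N ::= x \mid a \mid MN \mid \lambda x.M$, where $a \in S$, and are taken up to renaming of bound variables.
We abbreviate $\lambda x_1 \ldots x_n.M$ to $\lambda \vec{x}.M$ and $Mx_1 \cdots x_n$ to $M\vec{x}$.
We need the combinators
\[
  \mathbf{B} = \lambda xyz.x(yz), \qquad \mathbf{C} = \lambda xyz.xzy, \qquad \mathbf{I} = \lambda x.x .
\]
The Church--Rosser theorem states that $\beta$-equivalent terms have a common reduct \cite[Theorem 3.2.8]{B84}.
It applies to terms with constants, since these behave as free variables.

\section{The linear lambda calculus with constants}
\label{sec:terms}
A term is \emph{linear} if each free variable occurs once and each abstraction binds exactly one occurrence.
A constant may occur any number of times.
A $\beta$-step from a linear term gives a linear term with the same free variables.
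By Church--Rosser, $\beta$-equivalent linear terms are therefore connected by $\beta$-steps between linear terms.
From now on all terms are linear.

We write $\vec{x} \vdash M$ when $\vec{x}$ lists the free variables of $M$ without repetition.
Let $L_S(n)$ be the set of judgements $x_1, \ldots, x_n \vdash M$ with constants in $S$, up to renaming and $=_\beta$.
The laws of substitution make $L_S$ an operad, with identity $x \vdash x$ and
\begin{align*}
  M \circ (N_1, \ldots, N_n) &:= \vec{y}_1, \ldots, \vec{y}_n \vdash M[N_1/x_1, \ldots, N_n/x_n], \\
  M\sigma &:= \vec{x} \vdash M[x_{\sigma^{-1}1}/x_1, \ldots, x_{\sigma^{-1}n}/x_n],
\end{align*}
where $\vec{y}_i \vdash N_i$ and the lists $\vec{y}_i$ are disjoint.
The \emph{operad of linear $\lambda$-terms} is $L := L_\emptyset$.

\begin{definition}
  Let $A$ be an $L$-algebra and $M$ a closed term with constants in $A$.
  Replace the occurrences of constants by distinct fresh variables, so that $M = M_0[\vec{a}/\vec{z}]$ with $M_0$ linear and free of constants.
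  The \emph{value} of $M$ is $\val{M} := M_0 \cdot \vec{a} \in A$.
\end{definition}

By equivariance, the value does not depend on the order in which the occurrences are listed.
By the unit law, $\val{a} = a$ for $a \in A$.
A morphism $h$ of $L$-algebras sends $\val{M}$ to the value of the term obtained by applying $h$ to the constants of $M$.

\begin{lemma}
  \label{lem:value}
  The value of a closed term $M$ is unchanged by
  \begin{enumerate}
    \item $\beta$-conversion;
    \item replacing a closed subterm $N$ with the constant $\val{N}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) A step $M \to_\beta M'$ comes from a step $M_0 \to_\beta M_0'$ with $M' = M_0'[\vec{a}/\vec{z}]$.
  The term $M_0'$ is linear in the same variables $\vec{z}$, and $M_0 = M_0'$ in $L$.

  (2) Write $M = K[N/z]$ with $z \vdash K$.
  Extract the constants $\vec{a}$ of $N$ and $\vec{b}$ of $K$, obtaining $N_0$ and $K_0$, and list $z$ first among the variables of $K_0$.
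  The associativity and unit laws of $A$ give
  \[
    \val{M} = (K_0 \circ (N_0, 1, \ldots, 1)) \cdot (\vec{a}, \vec{b}) = K_0 \cdot (N_0 \cdot \vec{a}, \vec{b}),
  \]
  which is the value of $K[\val{N}/z]$.
\end{proof}

\section{Linear lambda algebras}
\label{sec:linalg}
A \emph{$\mathbf{BCI}$-algebra} is a set $A$ with a binary application and elements $\bb, \cc, \ii$ such that $\bb xyz = x(yz)$, $\cc xyz = xzy$ and $\ii x = x$.
We write $A[\vec{x}]$ for the $\mathbf{BCI}$-algebra obtained by freely adjoining indeterminates $\vec{x}$ to $A$.
A \emph{combinatory term} is built by application from variables, elements of $A$ and the symbols $\bb, \cc, \ii$, with no variable repeated.
If $x$ occurs in such a term $t$, the term $\lambda^* x.t$ is defined by
\[
  \lambda^* x.x := \ii, \qquad
  \lambda^* x.pq :=
  \begin{cases}
    \cc (\lambda^* x.p) q & \text{if $x$ occurs in $p$,} \\
    \bb p (\lambda^* x.q) & \text{if $x$ occurs in $q$.}
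  \end{cases}
\]
For a $\lambda$-term $M$, let $M^*$ be the combinatory term obtained by reading each $\lambda$ as $\lambda^*$.
For a combinatory term $t$, let $t^\lambda$ be the $\lambda$-term obtained by reading the symbols $\bb, \cc, \ii$ as $\mathbf{B}, \mathbf{C}, \mathbf{I}$.

\begin{definition}[{\cite[Section 4.1]{DF}}]
  A $\mathbf{BCI}$-algebra $A$ is a \emph{linear $\lambda$-algebra} if $\mathbf{B}^* = \bb$ and $\mathbf{C}^* = \cc$ in $A$, and $M^* = N^*$ in $A[\vec{x}]$ whenever $\vec{x} \vdash M$ and $\vec{x} \vdash N$ are $\beta$-equivalent terms without constants.
  With the homomorphisms of $\mathbf{BCI}$-algebras, these form the category $\mathbf{LinAlg}$.
\end{definition}

\begin{lemma}
  \label{lem:bracket}
  Let $A$ be a $\mathbf{BCI}$-algebra and let $\vec{x} \vdash M$ have constants in $A$. Then:
  \begin{enumerate}
    \item $M^* = (\lambda \vec{x}.M)^* \vec{x}$ in $A[\vec{x}]$;
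    \item $(M[N/y])^*$ and $M^*[N^*/y]$ are the same term;
    \item $(M^*)^\lambda =_\beta M$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We use three facts about a single abstraction, each proved by induction on $t$.
  First, $(\lambda^* x.t)x = t$ in $A[\vec{x}]$, the three cases being the three $\mathbf{BCI}$ equations.
  Second, $(\lambda^* x.t)[u/y] = \lambda^* x.(t[u/y])$ if $y \ne x$ and $x$ is not in $u$, since the substitution does not change which clause applies.
  Third, $(\lambda^* x.t)^\lambda =_\beta \lambda x.t^\lambda$, the three cases being
  \[
    \mathbf{I} = \lambda x.x, \qquad
    \mathbf{C}(\lambda x.P)Q =_\beta \lambda x.PQ, \qquad
    \mathbf{B}P(\lambda x.Q) =_\beta \lambda x.PQ .
  \]
  Iterating the first fact gives (1).
  The other two give (2) and (3) by induction on $M$.
\end{proof}

For an $L$-algebra $A$, let $G(A)$ be the set $A$ with application $(a, a') \mapsto \val{aa'}$ and with $\bb := \val{\mathbf{B}}$, $\cc := \val{\mathbf{C}}$, $\ii := \val{\mathbf{I}}$.
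By Lemma~\ref{lem:value}(2), a closed combinatory term $t$ evaluates in $G(A)$ to $\val{t^\lambda}$.
Hence $G(A)$ is a $\mathbf{BCI}$-algebra by Lemma~\ref{lem:value}(1), and Lemma~\ref{lem:bracket}(3) gives
\begin{equation}
  \label{eq:star}
  M^* = \val{M} \quad \text{in $G(A)$, for every closed $M$ with constants in $A$.}
\end{equation}

\begin{proposition}
  \label{prop:linalg}
  The assignment $G$ is an isomorphism of categories $\alg(L) \to \mathbf{LinAlg}$ that preserves underlying sets and maps.
\end{proposition}
\begin{proof}
  Let $A$ be an $L$-algebra.
  By \eqref{eq:star}, $\mathbf{B}^* = \bb$ and $\mathbf{C}^* = \cc$.
  If $M =_\beta N$ have free variables $\vec{x}$, then Lemma~\ref{lem:bracket}(1), \eqref{eq:star} and Lemma~\ref{lem:value}(1) give, in $G(A)[\vec{x}]$,
  \[
    M^* = \val{\lambda \vec{x}.M}\, \vec{x} = \val{\lambda \vec{x}.N}\, \vec{x} = N^* .
  \]
  So $G(A)$ is a linear $\lambda$-algebra.

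  Conversely, for a linear $\lambda$-algebra $A$, let $F(A)$ be the set $A$ with the action $M \cdot \vec{a} := M^*[\vec{a}/\vec{x}]$.
  This respects $=_\beta$, as one sees by applying the homomorphism $A[\vec{x}] \to A$ that sends $\vec{x}$ to $\vec{a}$.
  The unit law is clear, and equivariance and associativity follow from Lemma~\ref{lem:bracket}(2).

  We have $GF(A) = A$, because $(xy)^* = xy$, $\mathbf{B}^* = \bb$, $\mathbf{C}^* = \cc$ and $\mathbf{I}^* = \ii$.
  For an $L$-algebra $A$ we have $FG(A) = A$, because $M^*[\vec{a}/\vec{x}] = (M[\vec{a}/\vec{x}])^* = M \cdot \vec{a}$ by \eqref{eq:star}.
  Finally, the operations of each structure are composites of those of the other, so the two have the same morphisms.
\end{proof}

\section{Semiclosed operads}
\label{sec:semi}

\begin{definition}[{\cite[Section 5]{DF}}]
  A \emph{semiclosed operad} is an operad $C$ with maps $r : C(n) \to C(n+1)$ and $s : C(n+1) \to C(n)$, for all $n$, that commute with the action of $S_n$ on the first $n$ inputs and satisfy
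  \begin{equation}
    \label{eq:semi}
    r(f \circ (\vec{g})) = r(f) \circ (\vec{g}, 1), \qquad
    s(h \circ (\vec{g}, 1)) = s(h) \circ (\vec{g}), \qquad
    r(s(h)) = h .
  \end{equation}
  We call the identity, the compositions, the actions, $r$ and $s$ the \emph{basic operations}.
  A morphism of semiclosed operads is a sequence of maps preserving them.
\end{definition}

The operad $L_S$ is semiclosed, with $r(\vec{x} \vdash M) := \vec{x}, x \vdash Mx$ and $s(\vec{x}, x \vdash M) := \vec{x} \vdash \lambda x.M$.
Indeed, both maps commute with renaming and substitution of the variables $\vec{x}$, and $(\lambda x.M)x =_\beta M$.

\begin{lemma}
  \label{lem:image}
  Let $C$ be a semiclosed operad and let $D$ be a sequence of sets with basic operations, not assumed to satisfy any axiom.
  Suppose that $\pi : C \to D$ is surjective in every arity and preserves the basic operations.
  Then $D$ is a semiclosed operad.
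  Moreover, a sequence of maps $\theta$ from $D$ to a semiclosed operad is a morphism as soon as $\theta\pi$ is one.
\end{lemma}
\begin{proof}
  Every axiom is an equation between composites of basic operations.
  To check it in $D$, lift its arguments to $C$ and apply $\pi$.
  Likewise, for a basic operation $\omega$, we have $\theta(\omega(\pi\vec{f})) = \theta\pi(\omega(\vec{f})) = \omega(\theta\pi\vec{f})$.
\end{proof}

\begin{proposition}
  \label{prop:free}
  Let $C$ be a semiclosed operad.
  For every map $v : S \to C(0)$ there is a unique morphism of semiclosed operads $\sem{-} : L_S \to C$ with $\sem{a} = v(a)$ for all $a \in S$.
\end{proposition}
\begin{proof}
  Put $\app := r(1) \in C(2)$.
  On operations with named inputs, define application and abstraction by
  \[
    f\langle \vec{x} \rangle \, g\langle \vec{y} \rangle := (\app \circ (f, g))\langle \vec{x}, \vec{y} \rangle, \qquad
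    \lambda x.\, h\langle \vec{x}, x \rangle := s(h)\langle \vec{x} \rangle .
  \]
  These are well defined by equivariance, and the second does not depend on the name $x$.
  Application commutes with substitution by associativity, and abstraction does so by the second equation of \eqref{eq:semi}.
  The first equation gives $r(f) = r(1 \circ (f)) = \app \circ (f, 1)$, so $r$ is application to a new variable.
  The third equation therefore reads $(\lambda x.u)x = u$.
  Substituting $w$ for $x$, we get $(\lambda x.u)w = u[w/x]$.

  Now set
  \[
    \sem{x} := x, \qquad \sem{a} := v(a), \qquad \sem{MN} := \sem{M}\sem{N}, \qquad \sem{\lambda x.M} := \lambda x.\sem{M} .
  \]
  Since application and abstraction commute with renaming and substitution, so does $\sem{-}$, by induction on terms.
  In particular $\sem{(\lambda x.M)N} = \sem{M}[\sem{N}/x] = \sem{M[N/x]}$.
  Thus $\sem{-}$ is invariant under $=_\beta$ and is a morphism of operads.
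  It preserves $r$ and $s$ by the last two clauses.
  Any morphism of semiclosed operads preserves $\app$ and $s$, so one that extends $v$ satisfies all four clauses and equals $\sem{-}$.
\end{proof}

Taking $S = \emptyset$, we obtain a unique morphism $\iota : L \to C$.
The set $C(0)$ is then an $L$-algebra, with $M \cdot \vec{a} := \iota(M) \circ (\vec{a})$.
Morphisms of semiclosed operads commute with $\iota$ by uniqueness, so $C \mapsto C(0)$ is a functor to $\alg(L)$.

\section{The triple equivalence}
\label{sec:triple}
Let $A$ be an $L$-algebra.
The \emph{code} of $\vec{x} \vdash M$ in $L_A(n)$ is
\[
  \code{M} := \val{\lambda \vec{x}.M} \in A .
\]
The term $\lambda \vec{x}.M$ is closed, and $M[N_1/x_1, \ldots, N_n/x_n] =_\beta (\lambda \vec{x}.M)N_1 \cdots N_n$.
Lemma~\ref{lem:value} therefore yields the following rule, on which the whole section rests.

\begin{lemma}
  \label{lem:replace}
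  The value of a closed term is unchanged if a subterm $M[N_1/x_1, \ldots, N_n/x_n]$ is replaced with $\code{M} N_1 \cdots N_n$.
  In particular, a subterm $M$ may be replaced with $\code{M}\vec{x}$. \qed
\end{lemma}

Let $O_A(n) := \{a \in A : \val{\lambda x_1 \ldots x_n.\, a x_1 \cdots x_n} = a\}$.
For $a \in O_A(n)$, $a_i \in O_A(k_i)$ and $a' \in O_A(n+1)$, and with $\vec{x}$ of length $n$ and $\vec{y}_i$ of length $k_i$, define the following elements of $A$:
\begin{gather*}
  1 := \val{\lambda x.x}, \qquad
  a \circ (a_1, \ldots, a_n) := \val{\lambda \vec{y}_1 \ldots \vec{y}_n.\, a (a_1 \vec{y}_1) \cdots (a_n \vec{y}_n)}, \\
  a\sigma := \val{\lambda \vec{x}.\, a x_{\sigma^{-1}1} \cdots x_{\sigma^{-1}n}}, \qquad
  r(a) := \val{\lambda \vec{x} x.\, a \vec{x} x}, \qquad
  s(a') := a' .
\end{gather*}
By \eqref{eq:star}, these values can be computed in $G(A)$ by reading $\lambda$ as $\lambda^*$.
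Also $\val{\lambda \vec{x}.\, a\vec{x}} = \mathbf{1}_n a$ in $G(A)$, where $\mathbf{1}_n := \val{\lambda z \vec{x}.\, z\vec{x}}$.
So $O_A$ is exactly the structure that \cite[Section 6]{DF} attaches to $G(A)$.

\begin{lemma}
  \label{lem:code}
  Coding maps $L_A(n)$ onto $O_A(n)$ and preserves the basic operations.
  Consequently, $O_A$ is a semiclosed operad.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:replace}, $\val{\lambda \vec{x}.\code{M}\vec{x}} = \val{\lambda \vec{x}.M} = \code{M}$, so codes lie in $O_A(n)$.
  Each $a \in O_A(n)$ is the code of $a\vec{x}$.
  The identity and $s$ are preserved by the definition of codes.
  For the other operations we use Lemma~\ref{lem:replace} again, writing $\vec{y}$ for $\vec{y}_1, \ldots, \vec{y}_n$:
  \begin{align*}
    \code{M \circ (N_1, \ldots, N_n)}
      &= \val{\lambda \vec{y}.\, \code{M} N_1 \cdots N_n} \\
      &= \val{\lambda \vec{y}.\, \code{M} (\code{N_1}\vec{y}_1) \cdots (\code{N_n}\vec{y}_n)}
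       = \code{M} \circ (\code{N_1}, \ldots, \code{N_n}), \\
    \code{M\sigma}
      &= \val{\lambda \vec{x}.\, \code{M} x_{\sigma^{-1}1} \cdots x_{\sigma^{-1}n}} = \code{M}\sigma, \\
    \code{r(M)}
      &= \val{\lambda \vec{x} x.\, \code{M} \vec{x} x} = r(\code{M}) .
  \end{align*}
  As every element of $O_A$ is a code, these equations also show that each operation lands in the required set $O_A(m)$.
  Lemma~\ref{lem:image} now applies.
\end{proof}

A morphism $A \to A'$ of $L$-algebras commutes with values, so it restricts to a morphism $O_A \to O_{A'}$.
Thus $A \mapsto O_A$ is a functor.

\begin{proposition}
  \label{prop:counit}
  For every $L$-algebra $A$, we have $O_A(0) = A$ as $L$-algebras.
\end{proposition}
\begin{proof}
  The underlying sets agree, since $\code{a} = \val{a} = a$ for all $a \in A$.
  By uniqueness, $\iota : L \to O_A$ is the composite of $L \to L_A$ with coding.
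  So $M \in L(n)$ acts on $\vec{a} \in O_A(0)^n$ by
  \[
    \code{M} \circ (\code{a_1}, \ldots, \code{a_n}) = \code{M[\vec{a}/\vec{x}]} = \val{M[\vec{a}/\vec{x}]} = M \cdot \vec{a} . \qedhere
  \]
\end{proof}

\begin{proposition}
  \label{prop:unit}
  For every semiclosed operad $C$, the iterates $s^n : C(n) \to C(0)$ form an isomorphism of semiclosed operads $\phi_C : C \to O_{C(0)}$, natural in $C$.
\end{proposition}
\begin{proof}
  Put $A := C(0)$, and let $\sem{-} : L_A \to C$ extend the identity of $A$ as in Proposition~\ref{prop:free}.
  For a closed term $M = M_0[\vec{a}/\vec{z}]$ we have $\sem{M} = \iota(M_0) \circ (\vec{a}) = \val{M}$.
  Hence, for every $M \in L_A(n)$,
  \begin{equation}
    \label{eq:triangle}
    s^n \sem{M} = \sem{\lambda \vec{x}.M} = \code{M} .
  \end{equation}
  Since $r^n s^n = \id$, the map $s^n$ is injective.
  The same equation shows that $\sem{-}$ is surjective: if $f \in C(n)$ and $a := s^n(f)$, then $f = r^n(a) = \sem{a\vec{x}}$.
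  By \eqref{eq:triangle} and Lemma~\ref{lem:code}, the image of $s^n$ is therefore $O_A(n)$, so $\phi_C$ is bijective.
  Its composite with the surjection $\sem{-}$ is the coding morphism, so $\phi_C$ is a morphism by Lemma~\ref{lem:image}, and hence an isomorphism.
  It is natural because morphisms commute with $s$.
\end{proof}

\begin{theorem}[De Faveri \cite{DF}]
  \label{thm:final}
  The categories of $L$-algebras, of linear $\lambda$-algebras and of semiclosed operads are equivalent.
  More precisely, $F$ and $G$ are inverse isomorphisms between $\mathbf{LinAlg}$ and $\alg(L)$, while $A \mapsto O_A$ and $C \mapsto C(0)$ form an adjoint equivalence between $\alg(L)$ and the category of semiclosed operads.
\end{theorem}
\begin{proof}
  The claim about $F$ and $G$ is Proposition~\ref{prop:linalg}.
  For the adjoint equivalence, take as unit the natural isomorphism $\phi$ of Proposition~\ref{prop:unit}, and as counit the identity $O_A(0) = A$ of Proposition~\ref{prop:counit}.
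  The triangle identities ask that $\phi_C$ be the identity in arity $0$ and that $\phi_{O_A}$ be the identity.
  The first holds because $s^0 = \id$, and the second because $s$ acts on $O_A$ by inclusion.
\end{proof}

\subparagraph*{Further work}
The argument of Section~\ref{sec:triple} needs little more than the interpretation of terms and a notion of value satisfying Lemma~\ref{lem:value}.
It may therefore be useful for the $\lambda I$-calculus, whose treatment is left open in \cite{DF}; we have not carried this out.
The planar calculus \cite{H23,N26} would require a change at the very first step, since replacing a constant with a variable need not preserve planarity, as the term $\lambda x.xa$ shows.

\end{document}
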